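# A doubling lemma for downsets of stretched roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dana proved that, when a vertex of a Coxeter diagram is stretched into a long path, the downset of a stretched root is described by finitely many patterns, called stretching classes. We give a one-page proof. It rests on one lemma: repeating a coefficient far from the ends of the path does not affect membership in the downset. The classes we obtain are explicit and pairwise disjoint, so the polynomial formula for the size of the downset follows at once.

## 1. Definitions and results

### Roots and stretching

Let $G$ be a Coxeter diagram with finitely many vertices and a crystallographic (integer) Cartan matrix $A$. We write vectors in the basis of simple roots, as functions on the vertices of $G$. The simple reflection $s_y$ changes only the value at $y$:
$$(s_y\beta)(y)=-\beta(y)-\sum_{z\ne y}A_{yz}\,\beta(z).$$
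The *roots* are the images of the simple roots under products of simple reflections.

A *labeling* is a function from the vertices to the nonnegative integers. For labelings $\gamma$ and $\beta$, a *move* $\gamma\to\beta$ *at* $y$ means that $\beta=s_y\gamma$ and $\beta(y)<\gamma(y)$. In the *root poset* [1, §4.6], [2, Definition 1.4], positive roots satisfy $\beta\le\gamma$ exactly when some sequence of moves leads from $\gamma$ to $\beta$. Thus the *downset* ${\downarrow}\gamma$ is the set of labelings reachable from $\gamma$ by moves.

The following definitions are Dana's [2]. Fix a vertex $x$ and a partition $L\sqcup R$ of its neighbors. The diagram $G_n$ is obtained by replacing $x$ with a path $x_0,\dots,x_n$, attaching $L$ to $x_0$ and $R$ to $x_n$. The edges of the path have both Cartan entries equal to $-1$. All other edges keep their entries.

For a function $\alpha$ on $G$, the function $\operatorname{str}_n(\alpha)$ on $G_n$ equals $\alpha(x)$ on the whole path and agrees with $\alpha$ elsewhere. If $\alpha$ is a root, so is $\operatorname{str}_n(\alpha)$. Our argument does not use this fact, but we check it in §4 for completeness.

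Take an integer-valued function on some $G_m$. Mark with asterisks a nonempty block of consecutive path vertices in which adjacent values are distinct. The resulting *stretching class* consists of all functions, on all the $G_n$, obtained by repeating each marked value any positive number of times. For example, $3\;2^*\,1^*\,4$ allows the path values $3,2,\dots,2,1,\dots,1,4$, with the values off the path held fixed.

### Previous work

The main result of [2] is the following. We use the numbering of the October 2020 arXiv version.

**Dana's theorem** ([2, Theorem 1.6]). *For every positive root $\alpha$ there is a finite set of stretching classes such that, for all sufficiently large $n$, the downset ${\downarrow}\operatorname{str}_n(\alpha)$ consists of the roots on $G_n$ that lie in those classes.*

Dana builds a directed graph of classes using four rewriting operations, and proves it finite using a three-term lexicographic potential. Analyses with five and four cases then give the two inclusions, beyond a threshold read off from the graph [2, Lemma 3.3–Lemma 3.6]. These classes can overlap. An intersection lemma and inclusion–exclusion show that the size of the downset is eventually a polynomial [2, Theorem 3.9]. I know of no other proof. The results on shards in [2] are independent of this theorem and are not treated here.

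### What is new

Fix a positive root $\alpha$, and put
$$M=\alpha(x),\qquad D_n={\downarrow}\operatorname{str}_n(\alpha),\qquad D=\bigsqcup_{n\ge0}D_n .$$
For a labeling $\beta$ of $G_n$, write $\beta_i=\beta(x_i)$. When $n\ge 2M$, call $\beta_M,\dots,\beta_{n-M}$ the *middle* of $\beta$, and call $\beta$ *tight* if adjacent values in its middle are distinct. For a tight labeling $\rho$, let $C(\rho)$ be the stretching class obtained by marking its whole middle.

**Theorem.** *The set $T$ of tight elements of $D$ is finite and is contained in $D_{2M}\cup\dots\cup D_{4M}$. Moreover,*
$$\bigsqcup_{n\ge 2M}D_n=\bigsqcup_{\rho\in T}C(\rho).$$

This contains Dana's theorem. It adds that the classes can be taken disjoint, with exactly $M$ unmarked vertices at each end of the path, and that $n\ge 2\alpha(x)$ is large enough. In §4 we also determine the smallest threshold that any family of classes can achieve.

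The proof, in §2, uses only the definitions above. The local step of sliding a repeated value past a larger neighbor already occurs in [2, Lemmas 3.5 and 3.6]. The new idea is to follow a single repeated pair upward through the poset. Each time the pair slides one place, its value increases. It therefore slides at most $M$ places, and if it starts in the middle, the ends of the path never interfere with it. This removes the need for the graph of classes, its termination proof, and all analysis of endpoints.

## 2. Proof of the theorem

For a function $\beta$ on $G_n$ and $0\le i\le n$, let $\delta_i\beta$ be the function on $G_{n+1}$ obtained by writing the value $\beta_i$ twice. We use three immediate facts.

**(A)** For $0<i<n$, the reflection at $x_i$ replaces $\beta_i$ by $\beta_{i-1}+\beta_{i+1}-\beta_i$.

**(B)** In a sequence of moves from $\operatorname{str}_n(\alpha)$, a path vertex has value less than $M$ after any move at that vertex. There are at most $M$ moves at each path vertex.

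**(C)** Doubling commutes with reflections at the other vertices. That is, if $y\ne x_i$ and $y'\notin\{x_i,x_{i+1}\}$ is the corresponding vertex of $G_{n+1}$, then $\delta_is_y=s_{y'}\delta_i$. Indeed, $y$ and $y'$ have the same value and see the same neighboring values, with the same Cartan entries. In particular, $\gamma\to\beta$ is a move at $y$ if and only if $\delta_i\gamma\to\delta_i\beta$ is a move at $y'$.

For a labeling $\beta$ of $G_n$, call the pair $(\beta,i)$ *safe* if
$$\beta_i+\min(i,\,n-i)\ge M.$$
Every position in the middle is safe. If $(\beta,i)$ is safe and $\beta_i<M$, then $0<i<n$. Since values are integers, *safety is preserved when we pass to an adjacent position with a larger value.*

**Doubling lemma.** *If $(\beta,i)$ is safe, then $\beta\in D_n$ if and only if $\delta_i\beta\in D_{n+1}$.*

*Proof.* We prove each direction for all safe pairs at once, by induction on the length of a sequence of moves from the stretched root. Length zero is clear, because $\beta=\operatorname{str}_n(\alpha)$ if and only if $\delta_i\beta=\operatorname{str}_{n+1}(\alpha)$. When $0<i<n$, write $(a,b,c)=(\beta_{i-1},\beta_i,\beta_{i+1})$.

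($\Rightarrow$) Let $\gamma\to\beta$ be the last move. If it is not at $x_i$, then $(\gamma,i)$ is safe. So $\delta_i\gamma\in D$ by induction, and $\delta_i\gamma\to\delta_i\beta$ by (C).

If it is at $x_i$, then $\beta_i<M$ by (B), so $0<i<n$. Since $\gamma_i=a+c-b>b$, one of $a,c$ exceeds $b$. By left–right symmetry, assume $a>b$. Then $(\gamma,i-1)$ is safe, so $\delta_{i-1}\gamma\in D$ by induction. By (A), two moves lead from $\delta_{i-1}\gamma$ to $\delta_i\beta$. In positions $i-1,\dots,i+2$ they are
$$(a,\;a,\;a+c-b,\;c)\ \to\ (a,\;a,\;b,\;c)\ \to\ (a,\;b,\;b,\;c).$$

($\Leftarrow$) Consider the last move leading to $\delta_i\beta$. If it is at neither $x_i$ nor $x_{i+1}$, then by (C) it has the form $\delta_i\gamma\to\delta_i\beta$, where $\gamma\to\beta$ and $\gamma_i=\beta_i$. The pair $(\gamma,i)$ is safe, so $\gamma\in D$ by induction. Hence $\beta\in D$.

Otherwise $\beta_i<M$ by (B), so $0<i<n$. By symmetry, assume the move is at $x_i$. By (A) it is
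$$(a,\;a,\;b,\;c)\ \to\ (a,\;b,\;b,\;c),\qquad\text{with } a>b.$$
The labeling on the left is $\delta_{i-1}\beta$, and $(\beta,i-1)$ is safe. So $\beta\in D$ by induction. ∎

*Proof of the theorem.* A labeling $\beta$ of $G_n$ with $n\ge2M$ lies in $C(\rho)$ for exactly one tight $\rho$, found by collapsing each run of equal values within the middle to a single value. We recover $\beta$ from $\rho$ by repeatedly doubling values in the middle. By the lemma, $\beta\in D$ if and only if $\rho\in D$. This proves the disjoint decomposition.

For finiteness, count the nonzero differences $\beta_{j+1}-\beta_j$, for $0\le j<n$, along a sequence of moves from $\operatorname{str}_n(\alpha)$. Initially there are none. A move off the path changes no difference. A move at an interior path vertex swaps two differences, by (A). A move at $x_0$ or $x_n$ changes at most one difference, and by (B) there are at most $2M$ such moves.

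So every element of $D$ has at most $2M$ nonzero differences. A tight labeling of $G_n$ has at least $n-2M$, so a tight element of $D_n$ has $n\le4M$. Each $D_n$ is finite, since its elements are bounded coordinatewise by $\operatorname{str}_n(\alpha)$. Hence $T$ is finite. ∎

## 3. The size of the downset

**Corollary.** *Let $c_k$ be the number of tight elements of $D_{2M+k}$. For all $n\ge2M$,*
$$|D_n|=\sum_{k=0}^{2M}c_k\binom{n-2M}{k}.$$
*In this range $|D_n|$ is therefore a polynomial in $n$. Its degree is one less than the largest number of asterisks in a class $C(\rho)$ with $\rho\in T$, and is at most $2M$.*

*Proof.* A tight $\rho\in D_{2M+k}$ has $k+1$ values in its middle. The elements of $C(\rho)$ on $G_n$ correspond to the compositions of $n-2M+1$ into $k+1$ positive parts. There are $\binom{n-2M}{k}$ of these. Sum over the disjoint classes. ∎

**Example.** Let $G$ be a single vertex and let $\alpha$ be its simple root, so $M=1$. Then $D_n$ is the set of positive roots of type $A_{n+1}$, that is, the indicator functions of nonempty intervals of the path. Here $(c_0,c_1,c_2)=(6,4,1)$, and the formula gives
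$$|D_n|=6+4(n-2)+\binom{n-2}{2}=\binom{n+2}{2}.$$

## 4. Complements

Nothing in this section is used in the proofs above.

### Stretched roots are roots

This is [2, Proposition 2.6], and we use the same computation. A simple root at $y\ne x$ stretches to a simple root. The stretch of the simple root at $x$ is obtained from the simple root at $x_0$ by reflecting at $x_1,\dots,x_n$ in turn. It remains to show that $\operatorname{str}_n(s_y\beta)$ can always be obtained from $\operatorname{str}_n(\beta)$ by simple reflections.

For $y\ne x$ this follows from (C). For $y=x$, put
$$b=\beta(x),\qquad p=-\sum_{z\in L}A_{xz}\beta(z),\qquad q=-\sum_{z\in R}A_{xz}\beta(z).$$
Reflecting at $x_0,\dots,x_{n-1}$ in turn changes the path values from $(b,\dots,b)$ to $(p,\dots,p,b)$. Reflecting next at $x_n,\dots,x_0$ changes each of them to $p+q-b=(s_x\beta)(x)$, as required.

### The safety hypothesis cannot be dropped

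This example is from [2]. Take a simply laced star whose center $x$ has value $5$, with three left leaves of value $1$ and two right leaves of value $3$. The move at $x$ gives an element $\beta\in D_0$ with center value $4$.

A sequence of moves from $\operatorname{str}_1(\alpha)$ to $\delta_0\beta$ could not use the leaves, since their values must stay fixed. The only possible first move is then $(5,5)\to(3,5)$, after which $(4,4)$ is unreachable. So $\delta_0\beta\notin D_1$.

### The best threshold

Say that a family of stretching classes is *valid from* $N$ if, for every $n\ge N$, its elements on $G_n$ are exactly $D_n$. Dana's detailed statement [2, Theorem 3.4] gives a computable family and a computable threshold, and that threshold may be smaller than $2M$. The doubling lemma gives a family whose threshold is at least as good.

Call $\beta\in D$ *extendable* if there is an $i$ such that $\delta_i^k\beta\in D$ for all $0\le k\le2M$. Let $N\ge0$ be the least integer such that all elements of $D_n$ are extendable whenever $N\le n<2M$.

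**Proposition.** *Some finite family of stretching classes is valid from $N$, and no family is valid from a smaller nonnegative integer. Both $N$ and such a family can be read off from $D_0,\dots,D_{4M}$.*

*Proof.* Let $\beta$ be extendable at position $i$. For $k\ge2M$, position $i+M$ lies in the middle of $\delta_i^k\beta$, and doubling it gives $\delta_i^{k+1}\beta$. By the lemma, $\delta_i^k\beta\in D$ for all $k\ge0$. In other words, the class obtained by marking $\beta_i$ alone is contained in $D$. Add one such class to the family of the theorem for each $\beta\in D_n$ with $N\le n<2M$. The resulting finite family, which need not be disjoint, is valid from $N$.

Conversely, suppose some family is valid from $N'$. Every $\beta\in D_n$ with $n\ge N'$ lies in one of its classes. Repeating a marked value keeps it in that class, and hence in $D$. So $\beta$ is extendable, and $N\le N'$. ∎
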